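\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Leb}{Leb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Recurrence rates for observations of flows without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for any invariant measure of a $C^{1+\alpha}$ flow, the recurrence rates equal the local dimensions minus one at almost every hyperbolic point. Neither mixing, nor a Gibbs property, nor uniform hyperbolicity is assumed. We obtain a corresponding formula for Lipschitz observations. For every ergodic measure of a $C^2$ flow, hyperbolic or not, the recurrence rates are at least the sum of the stable and unstable dimensions. It follows that the recurrence rate and the local dimension of a hyperbolic ergodic measure exist. We apply these results to geodesic flows and to diffeomorphisms.
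\end{abstract}

\maketitle

\section{Introduction}
\subsection{Quantitative recurrence}
How long does a typical orbit take to come back within distance $r$ of its starting point? After the work of Boshernitzan \cite{Bo} and of Ornstein and Weiss \cite{OW}, Barreira and Saussol \cite{BS} showed that the exponent of this time is at most the local dimension of the measure, with equality for equilibrium states on hyperbolic sets. Saussol \cite{Sa} obtained the equality for Lipschitz maps with positive entropy and super-polynomial decay of correlations. Under the same mixing assumption, Rousseau and Saussol \cite{RS} treated observations of the system.

Rousseau \cite{Ro} developed the theory in continuous time. For an Anosov flow and an equilibrium state of a H\"older potential, he proved that the lower and upper recurrence rates are the lower and upper local dimensions minus one, and he left open the existence of these limits. He also bounded the recurrence rates of observations. His lower bounds, like those of Galatolo and Pacifico \cite{GP} for Lorenz-like flows, use rapid mixing of a Poincar\'e map.

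Without mixing, the equality is known when balls can be compared with cylinders, as for interval maps \cite{STV}. For non-conformal systems this comparison only gives inequalities involving the entropy and the extremal Lyapunov exponents (see \cite{Sa,Va}). We show here that, in any dimension, the mixing assumption can be dropped as soon as the Lyapunov exponents transverse to the flow do not vanish.

\subsection{Statement of the main results}
Let $M$ be a closed Riemannian manifold with distance $d$. Let $\Psi$ be a $C^1$ flow on $M$ with generator $X$, and let $\nu$ be an invariant probability measure. Fixed points are allowed. We use the return times of \cite{Ro}.

\begin{definition}
Let $\tau_r(x)$ be the first time at which the orbit of $x$ re-enters the open ball $B(x,r)$ after leaving it. The recurrence rates are
\[\underline R(x)=\liminf_{r\to0}\frac{\log\tau_r(x)}{-\log r},\qquad \overline R(x)=\limsup_{r\to0}\frac{\log\tau_r(x)}{-\log r}.\]
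For an observation $f:M\to\R^N$ and an integer $p\ge1$, put
\[\tau^f_{r,p}(x)=\inf\{t>p:|f(\Psi_tx)-f(x)|<r\}.\]
The non-instantaneous recurrence rates are
\[\underline R^f_\star(x)=\lim_{p\to\infty}\liminf_{r\to0}\frac{\log\tau^f_{r,p}(x)}{-\log r},\qquad \overline R^f_\star(x)=\lim_{p\to\infty}\limsup_{r\to0}\frac{\log\tau^f_{r,p}(x)}{-\log r}.\]
\end{definition}

The local dimensions $\underline d_\mu(z)$ and $\overline d_\mu(z)$ of a measure $\mu$ are the lower and upper limits of $\log\mu(B(z,r))/\log r$ as $r\to0$. We omit the bars when the limits agree.

At a Lyapunov regular point, write $T_xM=E^u\oplus E^c\oplus E^s$ according to whether the exponents are positive, zero or negative. We call such a point \emph{hyperbolic} if $X(x)\neq0$ and $E^c=\R X(x)$. The measure is hyperbolic if almost every point is. Our regularity assumption is
\begin{equation}\tag{H}\label{H}
\Psi\text{ is $C^{1+\alpha}$ for some $\alpha>0$, or $\Psi$ is a $C^1$ Anosov flow.}
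\end{equation}

\begin{theorem}\label{thA}
Assume \eqref{H} and let $\nu$ be any invariant probability measure. For $\nu$-almost every hyperbolic point $x$,
\[\underline R(x)=\underline d_\nu(x)-1\qquad\text{and}\qquad\overline R(x)=\overline d_\nu(x)-1.\]
\end{theorem}

In particular, Rousseau's formula holds for every invariant measure of an Anosov flow. For a Lipschitz observation $f$, let $\dot f(x)$ be the derivative of $t\mapsto f(\Psi_tx)$ at $t=0$. It exists almost everywhere.

\begin{theorem}\label{thB}
Assume \eqref{H}, let $\nu$ be any invariant probability measure and let $f$ be Lipschitz. For $\nu$-almost every hyperbolic point $x$ with $\dot f(x)\ne0$,
\[\underline R^f_\star(x)=\underline d_{f_*\nu}(f(x))-1.\]
If moreover $\underline d_{f_*\nu}(f(x))>1$, then for every large enough $p$
\begin{equation}\label{allscales}
\tau^f_{r,p}(x)=\frac{r^{1+o(1)}}{f_*\nu(B(f(x),r))}\qquad(r\to0),
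\end{equation}
and so $\overline R^f_\star(x)=\overline d_{f_*\nu}(f(x))-1$.
\end{theorem}

When $\nu$ is ergodic, let $\delta^u$ and $\delta^s$ be the dimensions of its conditional measures on strong unstable and strong stable manifolds \cite{LY2}. The next theorem allows any number of zero exponents.

\begin{theorem}\label{thC}
Let $\Psi$ be $C^2$ and let $\nu$ be ergodic and not carried by a fixed point. For $\nu$-almost every $x$,
\[\delta^u+\delta^s\le\underline R(x)\le\underline d_\nu(x)-1,\qquad \overline R(x)\le\overline d_\nu(x)-1\le\delta^u+\delta^s+\dim E^c-1.\]
In particular, if $\nu$ is hyperbolic, then almost everywhere
\[R(x)=d_\nu(x)-1=\delta^u+\delta^s.\]
\end{theorem}

The new inequality is the first one. The two middle ones are in \cite{Ro}, and the last is in \cite{LY2}. The existence of the local dimension is the counterpart for flows of the theorem of Barreira, Pesin and Schmeling \cite{BPS}. The general lower bound of Ben Ovadia and Rodriguez Hertz \cite{BR} gives $\underline d_\nu\ge\delta^u+\delta^s$, which is one less than the value above.

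Finally, let $\Psi$ be the geodesic flow on $M=T^1\Sigma$, where $\Sigma$ is a closed $C^\infty$ Riemannian manifold, and let $\Pi:T^1\Sigma\to\Sigma$ be the projection. Let $\underline R^\Pi$ and $\overline R^\Pi$ be the rates associated with
\[\tau_r^\Pi(x)=\inf\{t>r:\Pi\Psi_tx\in B(\Pi x,r)\}.\]

\begin{theorem}\label{thD}
Let $\nu$ be an ergodic hyperbolic measure of the geodesic flow, for instance any ergodic measure if the curvature is negative. For $\nu$-almost every $x$,
\[\underline R^\Pi(x)=\underline d_{\Pi_*\nu}(\Pi x)-1\qquad\text{and}\qquad\overline R^\Pi(x)=\overline d_{\Pi_*\nu}(\Pi x)-1.\]
If $\Sigma$ is a surface, then $R^\Pi(x)=\min\{1,2h/\lambda\}$, where $h$ is the entropy of $\nu$ and $\lambda$ its positive exponent.
\end{theorem}

The first two formulas are proved in \cite{Ro} for equilibrium states in negative curvature, at points whose geodesic never passes through $\Pi x$ again and where $\underline d_{\Pi_*\nu}>1$. None of these restrictions remains.

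Sections~\ref{secobs} and~\ref{sechyp} state our upper and lower bounds and derive Theorems~\ref{thA}--\ref{thC} from them. Section~\ref{secgeo} deals with the geodesic flow. Section~\ref{secex} uses suspensions to obtain results for diffeomorphisms and to show that Theorem~\ref{thC} is sharp. The bounds are proved in the last three sections.

\section{Recurrence for Lipschitz observations of flows}\label{secobs}
The letter $C$ denotes constants that do not depend on the scale. We write $T=\Psi_1$ and $x_j=T^jx$. We fix $L\ge2$ bounding $|X|$ and the Lipschitz constants of $\Psi_t$ for $|t|\le1$.

The following lemma is a form of the weak diametric regularity of \cite{BS}. Let $Q_m(z)$ be the cube containing $z$ in a grid of $\R^N$ whose cubes have diameter $e^{-m}/2$.

\begin{lemma}\label{cubes}
Let $\mu$ be a compactly supported probability measure on $\R^N$. For $\mu$-almost every $z$, all $A\ge1$ and $\eps>0$, and all large $m$,
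\[\mu(B(z,Ae^{-m}))\le e^{\eps m}\mu(Q_m(z))\qquad\text{and}\qquad\mu(Q_m(z))\ge e^{-(N+1)m}.\]
In particular, $\mu(B(z,Ar))\le r^{-\eps}\mu(B(z,r))$ for small $r$.
\end{lemma}
\begin{proof}
The $Ae^{-m}$-neighbourhoods of the cubes have bounded overlap, so the first inequality fails on a set of measure at most $Ce^{-\eps m}$. The second fails on a set of measure at most $Ce^{-m}$. Apply the Borel--Cantelli lemma.
\end{proof}

Constant factors in the radius are therefore harmless. Using a smooth embedding, we may allow $f$ to take values in a closed manifold, as $\mathrm{id}$ and $\Pi$ do.

The upper bound of \cite{Ro} depends on a choice of escape function. Where the observation moves, no such choice is needed, and returns before any fixed time may be ignored.

\begin{theorem}\label{thup}
Let $f$ be Lipschitz. For $\nu$-almost every $x$ with $\dot f(x)\neq0$, all $p\geq1$ and $\eps>0$, and all small $r$,
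\[\tau^f_{r,p}(x)\le\frac{r^{1-\eps}}{f_*\nu(B(f(x),r))}.\]
\end{theorem}

The proof is in Section~\ref{secup}. If $X(x)\ne0$, then $t\mapsto d(x,\Psi_tx)$ is strictly increasing on some interval $[0,\beta]$ with $0<\beta\le1$. If $x$ is not periodic, this function is also bounded away from zero on $[\beta,p]$. So, for each $p$ and small $r$,
\begin{equation}\label{idtimes}
\beta\le\tau_r(x)\le\tau^{\mathrm{id}}_{r,p}(x),\quad\text{and }\tau_r(x)=\tau^{\mathrm{id}}_{r,p}(x)\text{ if $x$ is not periodic.}
\end{equation}
We thus recover the inequalities of \cite{Ro}: at almost every non-fixed point,
\begin{equation}\label{idup}
0\le\underline R(x)\le\underline d_\nu(x)-1\qquad\text{and}\qquad\overline R(x)\le\overline d_\nu(x)-1.
\end{equation}

\section{Recurrence for observations via Lyapunov exponents}\label{sechyp}
Our lower bound is expressed through the frequency with which the observed orbit crosses a ball.

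\begin{definition}
For a continuous observation $f$, put
\[\varphi(z,r)=\nu\{y:f(\Psi_ty)\in B(z,r)\text{ for some }t\in[0,1]\}.\]
The crossing dimensions $\underline c^f(x)$ and $\overline c^f(x)$ are the lower and upper limits of $\log\varphi(f(x),r)/\log r$ as $r\to0$.
\end{definition}

These play the role of the projection dimensions of \cite{Ro}, but do not refer to a suspension. Suppose that $f$ is Lipschitz. An orbit counted by $\varphi(z,r)$ then spends a time at least $r/C$ in $f^{-1}B(z,2r)$ during $[0,2]$. By invariance, for $r\le1$,
\begin{equation}\label{phi}
\varphi(z,r)\le Cr^{-1}f_*\nu(B(z,2r)).
\end{equation}

\begin{theorem}\label{thlow}
Assume \eqref{H} and let $f$ be H\"older. For $\nu$-almost every hyperbolic point $x$ with $\underline c^f(x)>0$, there is $p_0$ such that, for all $p\ge p_0$, all $\eps>0$ and all small $r$,
\[\tau^f_{r,p}(x)\ge\frac{r^\eps}{\varphi(f(x),11r)}.\]
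In particular, $\underline R^f_\star(x)\ge\underline c^f(x)$ and $\overline R^f_\star(x)\ge\overline c^f(x)$.
\end{theorem}

The corresponding theorem of \cite{Ro} assumes a rapidly mixing base instead of hyperbolicity, so it also covers some flows with additional zero exponents. For such flows we treat only the identity observation.

\begin{theorem}\label{thzero}
Under the assumptions of Theorem~\ref{thC}, $\underline R(x)\ge\delta^u+\delta^s$ for $\nu$-almost every $x$.
\end{theorem}

We also need the following dichotomy.

\begin{lemma}\label{dich}
Assume \eqref{H}. At $\nu$-almost every hyperbolic point, either $\underline d_\nu(x)>1$ or $\overline d_\nu(x)\le1$.
\end{lemma}

Theorem~\ref{thlow} and Lemma~\ref{dich} are proved in Section~\ref{seclow}, and Theorem~\ref{thzero} in Section~\ref{seczero}.

\begin{proof}[Proof of Theorem~\ref{thB}]
Theorem~\ref{thup} gives $0\le\underline R^f_\star(x)\le\underline d_{f_*\nu}(f(x))-1$. This settles the case $\underline d_{f_*\nu}(f(x))\le1$. Otherwise $\underline c^f(x)>0$ by \eqref{phi}. Theorem~\ref{thlow}, \eqref{phi} and Lemma~\ref{cubes} then give, for $p\ge p_0$ and small $r$,
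\[\tau^f_{r,p}(x)\ge\frac{r^{1+\eps}}{Cf_*\nu(B(f(x),22r))}\ge\frac{r^{1+3\eps}}{f_*\nu(B(f(x),r))}.\]
Together with Theorem~\ref{thup}, this proves \eqref{allscales} and hence both formulas.
\end{proof}

The condition $\dot f(x)\ne0$ cannot be omitted. If $f$ is constant on an open set of positive measure, then $R^f_\star=d_{f_*\nu}\circ f=0$ almost everywhere on that set.

\begin{proof}[Proof of Theorem~\ref{thA}]
If $\overline d_\nu(x)\le1$, then \eqref{idup} forces both rates to be $0$ and both dimensions to be $1$. Otherwise $\underline d_\nu(x)>1$ by Lemma~\ref{dich}, and \eqref{allscales} holds for $f=\mathrm{id}$. Then $\tau^{\mathrm{id}}_{r,p}(x)\to\infty$, so $x$ is not periodic, and \eqref{idtimes} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Some map $\Psi_t$ with $t>0$ is ergodic \cite{PS}. For this map, \cite[Theorem F]{LY2} states that $\overline d_\nu\le\delta^u+\delta^s+\dim E^c$ almost everywhere. The other inequalities are \eqref{idup} and Theorem~\ref{thzero}.
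\end{proof}

\section{The projection of the geodesic flow}\label{secgeo}
Fix $\iota\in(0,1)$ smaller than half the injectivity radius of $\Sigma$. Then $d(\Pi x,\Pi\Psi_tx)=t$ for $0\le t\le\iota$. As in \cite{Ro}, call $x$ \emph{multiple} if $\Pi\Psi_tx=\Pi x$ for some $t>0$. The first lemma answers a question raised there.

\begin{lemma}\label{multiple}
For any invariant measure, almost every non-periodic point is not multiple.
\end{lemma}
\begin{proof}
Let $\gamma$ be a non-closed geodesic, and suppose that $\gamma(s)=\gamma(t)$ with $s<t$. The two velocities are not equal. They are not opposite either, since $\gamma(s+u)=\gamma(t-u)$ for all $u$ would force $\dot\gamma((s+t)/2)=0$. So they are linearly independent, and $(s,t)$ is isolated among such pairs. A non-periodic orbit thus contains at most countably many multiple points. Fubini's theorem and invariance finish the proof.
\end{proof}

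The second lemma uses a counting argument familiar from the Kakeya problem: two points determine a line.

\begin{lemma}\label{bush}
If $\nu$ is invariant and $d_\nu=\Delta>1$ almost everywhere, then $\underline d_{\Pi_*\nu}\ge(\Delta+1)/2$ almost everywhere.
\end{lemma}
\begin{proof}
Let $0<a<(\Delta+1)/2$. Take $\eps>0$ so small that $b:=1-2a+(1-\eps)(\Delta-\eps)>0$. For $s_0>0$, put
\begin{align*}
G&=\{x:\nu(B(x,s))\le s^{\Delta-\eps}\text{ for all }s<s_0\},\\
F_r&=\{x\in G:\Pi_*\nu(B(\Pi x,r))\ge r^a\}.
\end{align*}
Using a maximal $2r$-separated subset, cover $\Pi F_r$ by at most $r^{-a}$ balls of radius $2r$.

Let $B,B'$ be two of these balls and let $u\in[r^\eps,\iota]$. The set $\{x:\Pi x\in B,\ \Pi\Psi_ux\in B'\}$ is empty unless $u$ is within $4r$ of the distance between the centres. Its diameter is at most $Cr^{1-\eps}$, because $x=u^{-1}\exp_{\Pi x}^{-1}(\Pi\Psi_ux)$. So it meets $G$ in a set of measure at most $Cr^{(1-\eps)(\Delta-\eps)}$. Summing over $B$ and $B'$, we get
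\[\int_{r^\eps}^\iota\nu(F_r\cap\Psi_{-u}F_r)\,du\le Cr^b.\]
By the Cauchy--Schwarz inequality and invariance,
\begin{align*}
\iota^2\nu(F_r)^2&\le\int\Big(\int_0^\iota1_{F_r}(\Psi_tx)\,dt\Big)^2d\nu(x)\\
&\le2\iota\int_0^\iota\nu(F_r\cap\Psi_{-u}F_r)\,du\le C(r^\eps+r^b).
\end{align*}
The Borel--Cantelli lemma along $r=e^{-m}$ gives $\underline d_{\Pi_*\nu}(\Pi x)\ge a$ almost everywhere on $G$. Let $s_0\to0$ and $a\to(\Delta+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
By Theorem~\ref{thC}, $d_\nu=\Delta:=1+\delta^u+\delta^s$. Since $\Pi$ is Lipschitz, $\overline d_{\Pi_*\nu}\le\Delta$. Moreover $\dot\Pi$ never vanishes, and $\iota\le\tau_r^\Pi\le\tau^\Pi_{r,p}$ for small $r$. If $\Delta=1$, Theorem~\ref{thup} therefore shows that both rates are $0$ and both dimensions are $1$.

If $\Delta>1$, then Lemma~\ref{bush} and Theorem~\ref{thB} give \eqref{allscales} for $f=\Pi$. In particular almost every $x$ is not periodic, hence not multiple by Lemma~\ref{multiple}. For such $x$, the distance $d(\Pi x,\Pi\Psi_tx)$ is bounded away from zero on $[\iota,p]$. So $\tau^\Pi_r(x)=\tau^\Pi_{r,p}(x)$ for small $r$, and the two formulas follow.

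On a surface the exponents are $\lambda,0,-\lambda$, and the entropy formula of \cite{LY2} reads $\delta^u=\delta^s=h/\lambda$. Ledrappier and Lindenstrauss \cite[Theorem 1.1]{LL} proved that $\underline d_{\Pi_*\nu}\ge\Delta$ almost everywhere if $\Delta\le2$, and that $\Pi_*\nu$ is absolutely continuous if $\Delta>2$. Thus $d_{\Pi_*\nu}=\min\{2,1+2h/\lambda\}$.
\end{proof}

\section{Examples from suspension flows}\label{secex}
Let $S$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold, preserving a probability measure $\mu$. Its recurrence rates are defined as before, with integer times. Let $\Psi$ be its suspension with height $1$, and let $\nu=\mu\otimes\Leb$. Near a point $(u,s)$ with $0<s<1$, the metric is bi-Lipschitz equivalent to a product. So $\Psi$ has at $(u,s)$ the same recurrence rates as $S$ at $u$, and the local dimensions of $\nu$ are those of $\mu$ plus one.

\subsection{Hyperbolic measures of diffeomorphisms}
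For hyperbolic measures, we can remove the mixing assumption from the results of \cite{Sa,RS}.

\begin{corollary}
Let $\mu$ be ergodic, with no zero Lyapunov exponent. Then for $\mu$-almost every $u$,
\[\lim_{r\to0}\frac{\log\min\{k\ge1:d(S^ku,u)<r\}}{-\log r}=\dim_H\mu.\]
If $g$ is a Lipschitz observation, its lower and upper non-instantaneous recurrence rates equal $\underline d_{g_*\mu}(g(u))$ and $\overline d_{g_*\mu}(g(u))$ at almost every $u$ with $\underline d_{g_*\mu}(g(u))>0$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thA}, since $d_\mu=\dim_H\mu$ almost everywhere \cite{BPS}. For the second, apply Theorem~\ref{thB} to
\[f(u,s)=(\sin(\pi s)g(u),\cos2\pi s,\sin2\pi s).\]
This observation is Lipschitz and $\dot f\neq0$. For $0<s<1$, it differs from $(g(u),s)$ by a locally bi-Lipschitz change of coordinates.
\end{proof}

\subsection{An additional zero exponent}
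Let $S(u,\theta)=(Au,\theta+\omega)$ on $\mathbb T^2\times\mathbb T$, where $A$ is a hyperbolic automorphism and $\omega$ is irrational. Let $\mu$ be Lebesgue measure. Theorem~\ref{thC} gives $2\le\underline R\le\overline R\le3$. Both bounds are attained.

Suppose that $\omega$ is badly approximable. At most $CKr$ integers $1\le k\le K$ satisfy $d(k\omega,\mathbb Z)<r$, and $\Leb\{u:d(A^ku,u)<r\}=\pi r^2$ for small $r$. So a return before time $r^{-3+\eps}$ has probability at most $Cr^\eps$. By the Borel--Cantelli lemma, $R=3$.

Suppose now that $\omega$ is Liouville, and let $0<\eps<1$. Choose integers $k_i\ge2^i$ with $d(k_i\omega,\mathbb Z)\le r_i^4$, where $r_i=k_i^{-1/\eps}$. Apply Kac's lemma to $A^{k_i}$ on squares of size comparable to $r_i$. Outside a set of measure $Cr_i^\eps$, the point $u$ returns $r_i$-close to itself within $r_i^{-2-\eps}$ iterates of $A^{k_i}$. During these iterates $\theta$ moves by less than $r_i$. Hence $\underline R\le2+2\eps$ almost everywhere, and so $\underline R=2$. Since $d_\nu-1=3$, this also shows that hyperbolicity cannot be dropped from Theorem~\ref{thA}.

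\section{Upper bound for the return times}\label{secup}
We first bound the time that the observation spends near its initial value.

\begin{lemma}\label{sojourn}
Let $f$ be Lipschitz. For $\nu$-almost every $x$ with $\dot f(x)\ne0$ and every $p$,
\[\sup_{r>0}\frac1r\Leb\{t\in[-p,p]:|f(\Psi_tx)-f(x)|<r\}<\infty.\]
\end{lemma}
\begin{proof}
Fix an orbit and put $\gamma(t)=f(\Psi_tx)$. Let $Z$ be the set of times at which $\dot\gamma$ is zero or undefined. The area formula \cite[3.2.3]{Fe} states that
\[\int_I|\dot\gamma|\,dt=\int\#(I\cap\gamma^{-1}\{z\})\,d\mathcal H^1(z)\]
for measurable $I$. Taking $I=Z$ shows that $\gamma(Z)$ lies in an $\mathcal H^1$-null Borel set. Taking for $I$ the preimage of this set shows that $\gamma(s)\notin\gamma(Z)$ for almost every $s\notin Z$.

Fix such an $s$. Near each solution $t$ of $\gamma(t)=\gamma(s)$, we have $|\gamma(t')-\gamma(s)|\ge c_t|t'-t|$ for some $c_t>0$. So there are finitely many solutions in $[s-p,s+p]$, and away from them $|\gamma-\gamma(s)|$ is bounded below on this interval. This proves the bound at $\Psi_sx$. Conclude by Fubini's theorem and invariance.
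\end{proof}

\begin{proof}[Proof of Theorem~\ref{thup}]
Fix $p$, $0<\eps<1/2$ and $A>0$. Let $G$ be the set where the supremum in Lemma~\ref{sojourn} is at most $A$. Let $r=e^{-m}$, let $Q$ be a cube of the $m$-th grid with $f_*\nu(Q)>0$, and put
\[K=\frac{r^{1-\eps}}{f_*\nu(Q)},\qquad E=\{x\in G:f(x)\in Q,\ \tau^f_{r,p}(x)>K\}.\]
If an orbit is in $E$ at times $t<t'$ of $[0,K]$, then the two observed values are less than $r$ apart, and so $t'-t\le p$. By the definition of $G$, every orbit therefore spends a time at most $Ar$ in $E$ during $[0,K]$. By invariance,
\[\nu(E)\le Ar/K=Ar^\eps f_*\nu(Q).\]
These bounds are summable over $Q$ and $m$. By the Borel--Cantelli lemma and Lemma~\ref{cubes}, for almost every $x\in G$ and large $m$,
\[\tau^f_{e^{-m},p}(x)\le\frac{e^{-(1-\eps)m}}{f_*\nu(Q_m(f(x)))}\le\frac{e^{-(1-2\eps)m}}{f_*\nu(B(f(x),e^{1-m}))}.\]
Since $\tau^f_{r,p}$ is non-increasing in $r$, this gives the theorem, with $2\eps$, for $e^{-m}\le r<e^{1-m}$. Finally, let $A\to\infty$.
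\end{proof}

\section{Lower bound at hyperbolic points}\label{seclow}
As in \cite{Sa,RS,Ro}, we exclude long returns and short returns separately. In place of decay of correlations, we use the fact that conditioning on the future changes the measure of a typical cylinder only by a subexponential factor. Conditioning of this kind is used for repetition times of words by Kontoyiannis \cite{Ko}. Here we sum the resulting estimate over cylinders, so a ball never has to be compared with a single cylinder.

For a partition $\cP$, write $\cP_a^b=\bigvee_{j=a}^bT^{-j}\cP$.

\subsection{A substitute for mixing}
\begin{lemma}\label{decouple}
Let $\cP$ be a countable partition of finite entropy and let $\eps>0$. There are sets $G_n$ such that almost every point belongs to $G_n$ for all large $n$, and
\[\nu(G_n\cap W\cap V)\le e^{\eps n}\nu(W)\nu(V)\]
for every atom $W$ of $\cP_{-2n}^n$ and every $V$ in the $\sigma$-algebra $\mathcal F_n$ generated by $\cP_{n+1}^\infty$.
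\end{lemma}
\begin{proof}
Put $H_W=\{\nu(W\,|\,\mathcal F_n)\le e^{\eps n}\nu(W)\}\in\mathcal F_n$ and $G_n=\bigcup_W(W\cap H_W)$. Then
\[\nu(G_n\cap W\cap V)=\int_{V\cap H_W}\nu(W\,|\,\mathcal F_n)\,d\nu\le e^{\eps n}\nu(W)\nu(V).\]

The rest is Breiman's argument for the Shannon--McMillan--Breiman theorem. For $0\le k\le\infty$, let $g_k$ be the conditional information function of $\cP$ given $\cP_1^k$, where $\cP_1^0$ is trivial. Then $g_k\to g_\infty$ almost everywhere, and $\sup_kg_k$ is integrable \cite{Ch}. For $W=\cP_{-2n}^n(x)$, the chain rule gives
\[\log\frac{\nu(W\,|\,\mathcal F_n)(x)}{\nu(W)}=\sum_{j=-2n}^n(g_{n-j}-g_\infty)(x_j).\]
Let $e_K=\sup_{k\ge K}|g_k-g_\infty|$. The sum is at most
\[\sum_{j=-2n}^ne_K(x_j)+\sum_{j=n-K+1}^ne_0(x_j).\]
By Birkhoff's theorem, this quantity divided by $n$ tends to $3\,\mathbb E(e_K\,|\,\mathcal I)(x)$, where $\mathcal I$ is the $T$-invariant $\sigma$-algebra. This limit tends to $0$ almost everywhere as $K\to\infty$. Hence $x\in G_n$ for large $n$.
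\end{proof}

\subsection{Charts and an adapted partition}
Let $0<\chi\le1$ and $0<\kappa\le\chi/100$. In the $C^1$ Anosov case, take $3\chi$ smaller than the uniform rate of hyperbolicity. Let $\Omega$ be the set of regular non-fixed points whose non-zero exponents have modulus greater than $3\chi$.

We use Lyapunov charts (see \cite{BP} or \cite[\S2]{LY1}). After removing a null set from $\Omega$, there are norms $\|\cdot\|_x$ and a measurable function $q:\Omega\to(0,1)$, with $q(x_{\pm1})\ge e^{-\kappa}q(x)$, having the following properties. Here $U_x=\{v\in T_xM:\|v\|_x\le q(x)\}$.
\begin{itemize}
\item[(C1)] $\|v\|_x=\max\{\|v^u\|_x,\|v^c\|_x,\|v^s\|_x\}$ and $|v|\le\|v\|_x\le|v|/q(x)$.
\item[(C2)] $D_xT$ multiplies norms by at least $e^{2\chi}$ on $E^u$, by at most $e^{-2\chi}$ on $E^s$, and by a factor in $[e^{-\kappa},e^\kappa]$ on $E^c$.
\item[(C3)] The maps $\exp_{x_{\pm1}}^{-1}\circ T^{\pm1}\circ\exp_x-D_xT^{\pm1}$ are $\kappa$-Lipschitz on $U_x$.
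\item[(C4)] $q(x)\le|X(x)|$, and $\|\exp_x^*X-X(x)\|_x\le\frac12\|X(x)\|_x$ on $U_x$.
\end{itemize}
Property (C4) is obtained along with the others. The usual Lyapunov norms satisfy $|v|\le\|v\|_x\le\ell(x)|v|$ with $\ell$ tempered. The function $1/|X|$ is also tempered, since $X(x)\in E^c$. So we may assume that $\ell\ge1/|X|$ and $\ell(x_{\pm1})\le e^{\alpha\kappa/2}\ell(x)$, with $\alpha\le1$. As $DT^{\pm1}$ and $X$ are $\alpha$-H\"older, $q=c\ell^{-2/\alpha}$ works for small $c$. For a $C^1$ Anosov flow, $\ell$ is constant and uniform continuity suffices. We take $q$ much smaller than the injectivity radius, and put
\[\rho=q^4/(100L).\]

\begin{lemma}\label{shadow}
Let $x\in\Omega$ be hyperbolic and let $y\in M$ satisfy $d(x_j,y_j)\le\rho(x_j)$ for $a\le j\le b$. For each integer $i\in[a,b]$, there is $\sigma\in[-1,1]$ such that
\[d(x_i,\Psi_\sigma y_i)\le e^{-\chi\min\{i-a,\,b-i\}}.\]
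\end{lemma}
\begin{proof}
Write $q_j=q(x_j)$. For $|s|\le q_j^2/(10L)$, let $\gamma_j(s)=\exp_{x_j}^{-1}(\Psi_sy_j)$. By (C1), this curve lies in $U_{x_j}$ and $\|\gamma_j(0)\|\le q_j^3/(100L)$. By (C4), its speed is at most $\frac32\|X(x_j)\|$. Its one-dimensional central component is monotone, with speed at least $\frac12\|X(x_j)\|\ge q_j/2$. Hence
\begin{equation}\label{vertical}
\|\gamma_j(s)-\gamma_j(s')\|\le3\|\gamma_j^c(s)-\gamma_j^c(s')\|,
\end{equation}
and $\gamma_j^c(\sigma_j)=0$ for some $|\sigma_j|\le q_j^2/(50L)$. Put $w_j=\gamma_j(\sigma_j)$, so that $\|w_j\|\le1$.

For $j<b$, the time $\sigma_j$ is in the domain of $\gamma_{j+1}$. By (C3), $\gamma_{j+1}(\sigma_j)$ is within $\kappa\|w_j\|$ of $DTw_j$, whose central component is zero. So \eqref{vertical} yields
\[\|w_{j+1}-DTw_j\|\le4\kappa\|w_j\|.\]
We have $e^{2\chi}-4\kappa\ge e^\chi$ and $e^{-2\chi}+4\kappa\le e^{-\chi}$. Thus, if $\|w_j^u\|\ge\|w_j^s\|$, the same holds at $j+1$ and $\|w_{j+1}\|\ge e^\chi\|w_j\|$.

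If $\|w_i^u\|\ge\|w_i^s\|$, it follows that $\|w_i\|\le e^{-\chi(b-i)}$. Otherwise the stable component is the larger one at all times $a\le j\le i$. Then $\|w_{j+1}\|\le e^{-\chi}\|w_j\|$ for $a\le j<i$, and $\|w_i\|\le e^{-\chi(i-a)}$. Take $\sigma=\sigma_i$.
\end{proof}

The next construction is Ma\~n\'e's \cite{Ma}.

\begin{lemma}\label{partition}
Let $q_0>0$ and let $\Lambda\subset\{q\ge q_0\}$ be measurable. There is a countable partition $\cP$ of finite entropy such that, for almost every $x$,
\[x_a\in\Lambda\text{ and }y\in\cP_a^b(x)\quad\Longrightarrow\quad d(x_j,y_j)\le\rho(x_j)\text{ for }a\le j\le b.\]
\end{lemma}
\begin{proof}
Let $\Lambda_k\subset\Lambda$ be the set of points with first return time $k$, and let $\rho_0=q_0^4/(100L)$. Cut $\Lambda_k$ into at most $C^k$ pieces of diameter at most $\rho_0(Le^{4\kappa})^{-k}$. Let $\cP$ consist of these pieces and the complement of their union. Its entropy is finite because $\sum_kk\nu(\Lambda_k)\le1$.

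Given $j\in[a,b]$, let $i\in[a,j]$ be the last time with $x_i\in\Lambda$. Then $x_i\in\Lambda_k$ for some $k>j-i$, and
\[d(x_j,y_j)\le L^{j-i}\rho_0(Le^{4\kappa})^{-k}\le\rho_0e^{-4\kappa(j-i)}\le\rho(x_j).\qedhere\]
\end{proof}

In these two lemmas $y$ is an arbitrary point; only $x$ has to be regular.

\subsection{Long and short returns}
\begin{lemma}\label{long}
Assume \eqref{H}, let $f$ be H\"older and let $\eps>0$. For almost every hyperbolic $x$ and all small $r$,
\[|f(\Psi_tx)-f(x)|\ge r\qquad\text{whenever}\qquad|\log r|^2\le t\le\frac{r^{\eps}}{\varphi(f(x),11r)}.\]
\end{lemma}
\begin{proof}
Fix $\chi$, $\kappa=\chi/100$ and $q_0$. Let $\Lambda$ be the set of hyperbolic points of $\Omega$ with $q\ge q_0$, and let $\cP$ be given by Lemma~\ref{partition}. Put $r=e^{-m}$ and $n=Am$. The integer $A$ is chosen so that, for large $m$,
\begin{equation}\label{holder}
d(y,y')\le e^{-\chi n}\quad\Longrightarrow\quad|f(\Psi_sy)-f(\Psi_sy')|<r\ \text{ for }0\le s\le1.
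\end{equation}
Take the sets $G_n$ of Lemma~\ref{decouple} with $\eps/(2A)$ in place of $\eps$. Let $G'_n$ be the set of $y\in G_n\cap\Lambda$ that visit $\Lambda$ at some time in $[-2n,-n]$ and at some time in $[n+1,2n]$. Almost every $y\in\Lambda$ visits $\Lambda$ with positive frequency in both directions, so it lies in $G_n'$ for large $n$.

For an integer $k\ge3n$, let $B_{m,k}$ be the set of $(y,s)\in G'_n\times[0,1]$ such that $\varphi(f(\Psi_sy),4r)\le r^\eps/k$ and
\[|f(\Psi_sy)-f(\Psi_ty)|<r\quad\text{for some }t\in[k,k+1].\]
We compare this event with one involving two independent points. Let $J(y',y'')=1$ if $\varphi(f(y'),3r)\le r^\eps/k$ and
\[|f(y')-f(\Psi_ty'')|<3r\quad\text{for some }t\in[k-1,k+2],\]
and let $J(y',y'')=0$ otherwise. By invariance and the definition of $\varphi$,
\begin{equation}\label{indep}
\int J(y',y'')\,d\nu(y'')\le3r^\eps/k\qquad\text{for every }y'.
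\end{equation}

Let $W\in\cP_{-2n}^n$ and $V\in\cP_{n+1}^{k+n}$. Take $y\in G'_n\cap W\cap V$, $y'\in W$ and $y''\in V$. Apply Lemmas~\ref{partition} and~\ref{shadow} along the orbit of $y$, starting from each of its two visits to $\Lambda$. They give $\sigma,\sigma'\in[-1,1]$ such that
\[d(y,\Psi_\sigma y')\le e^{-\chi n}\qquad\text{and}\qquad d(y_k,\Psi_{\sigma'}y''_k)\le e^{-\chi n}.\]
By \eqref{holder}, $(y,s)\in B_{m,k}$ implies $J(\Psi_{s+\sigma}y',y'')=1$. Since $\sigma$ does not depend on $s$,
\[\Leb\{s:(y,s)\in B_{m,k}\}\le\int_{-1}^2J(\Psi_sy',y'')\,ds.\]
Average the right side over $(y',y'')\in W\times V$, integrate over $y\in G'_n\cap W\cap V$, and sum over $W$ and $V$. Lemma~\ref{decouple} and \eqref{indep} give
\[(\nu\otimes\Leb)(B_{m,k})\le r^{-\eps/2}\int_{-1}^2\iint J(\Psi_sy',y'')\,d\nu(y'')\,d\nu(y')\,ds\le\frac{9r^{\eps/2}}k.\]
The sum over $3n\le k\le r^{-N-1}$ is at most $Cme^{-\eps m/2}$, which is summable in $m$. So, for large $m$, almost every $(y,s)\in\Lambda\times[0,1]$ belongs to none of these sets.

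Put $x=\Psi_sy$. By Lemma~\ref{cubes}, we may assume that $\varphi(f(x),4r)\ge f_*\nu(B(f(x),r))\ge r^{N+1}$. Suppose that
\[3n\le t\le\frac{r^\eps}{2\varphi(f(x),4r)}.\]
Then $k=\lfloor t+s\rfloor$ satisfies $3n\le k\le r^\eps/\varphi(f(x),4r)\le r^{-N-1}$. As $(y,s)\notin B_{m,k}$, we get $|f(\Psi_tx)-f(x)|\ge r$.

For $e^{-m-1}<r'\le e^{-m}$ and large $m$, we have $4r\le11r'$, $3n\le|\log r'|^2$ and $(r')^{2\eps}\le r^\eps/2$. So the conclusion of the lemma holds at $x$, with $2\eps$ in place of $\eps$. Countably many sets $\Lambda$ cover almost all hyperbolic points. The conclusion therefore holds at $\Psi_sy$ for almost every hyperbolic $y$ and almost every $s\in[0,1]$. Fix one such $s$ and use invariance.
\end{proof}

A return that is short at one scale is long at a coarser scale. This gives the following elementary lemma.

\begin{lemma}\label{short}
Let $u:[0,\infty)\to[0,\infty)$ and $a>0$. Suppose that, for all small $r$, we have $K(r)\ge r^{-a}$ and $u\ge r$ on $[|\log r|^2,K(r)]$. Then there is $p_0$, depending only on $u$ and $a$, such that $u\ge r$ on $[p_0,K(r)]$ for all small $r$.
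\end{lemma}
\begin{proof}
Taking $r=t^{-1/a}$ shows that $u(t)\ge t^{-1/a}$ for all $t$ beyond some $p_0$. For $p_0\le t\le|\log r|^2$ and small $r$, this gives $u(t)\ge|\log r|^{-2/a}\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thlow}]
Let $a=\underline c^f(x)/2$ and let $\eps\in(0,a)$ be rational. By Lemma~\ref{long}, we can apply Lemma~\ref{short} to $u(t)=|f(\Psi_tx)-f(x)|$ and $K(r)=r^\eps/\varphi(f(x),11r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dich}]
Let $h(x)$ be the entropy of the $T$-ergodic component of $x$. Suppose first that $h(x)=0$, and take $\Lambda\ni x$ and $\cP$ as in the proof of Lemma~\ref{long}. The Shannon--McMillan--Breiman theorem gives $\nu(\cP_{-2n}^n(x))=e^{-o(n)}$. Let $r=e^{-\chi n}$ with $n$ large. By Lemmas~\ref{partition} and~\ref{shadow}, the orbit of each point of $\cP_{-2n}^n(x)$ spends a time at least $r/L$ in $B(x,2r)$ during $[-1,2]$. So $3\nu(B(x,2r))\ge L^{-1}re^{-o(n)}$, and $\overline d_\nu(x)\le1$.

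Suppose now that $h(x)>0$; this case is also treated in \cite{Ro}. The Brin--Katok local entropy at $x$ equals $h(x)$ (see \cite{BK}, and \cite[\S3]{BR} for non-ergodic measures). So there are $\delta,c>0$ such that
\[B_n=\{y:d(x_j,y_j)<\delta\text{ for }0\le j\le n\}\]
has measure at most $e^{-cn}$ for large $n$. Let $r=\delta L^{-n}/2$. The sets $\Psi_sB(x,r)$ with $|s|\le\delta/(2L)$ lie in $B_n$. Since $X(x)\ne0$, we can choose at least $1/(Cr)$ of them that are pairwise disjoint. Thus $\nu(B(x,r))\le Cre^{-cn}$, and $\underline d_\nu(x)\ge1+c/\log L$.
\end{proof}

\section{Lower bound in the presence of zero exponents}\label{seczero}
We now prove Theorem~\ref{thzero}. Cylinders no longer shrink to pieces of orbit, so we condition on stable manifolds instead. We then count the cylinders that meet a thin tube around a piece of orbit. The counting is in the spirit of \cite{BPS,BR}.

After rescaling time, we may assume that $T$ is ergodic \cite{PS}. Let $h=h_\nu(T)$ and $D=\delta^u+\delta^s$. By \eqref{idup}, we may assume that $D>0$. Fix $\chi$ such that $\nu(\Omega)=1$. Let $\eta>0$ and $0<\eps\le\chi/100$, and use the charts of Section~\ref{seclow} with $\kappa=\eps$.

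\subsection{Stable and unstable manifolds}
Let $W^s(x)$ be the stable manifold of $x$ for $T$, with leaf distance $d^s$ and leaf balls $B^s$. Put
\[W^s_{\rm loc}(x)=\{y\in W^s(x):d(x_j,y_j)\le\rho(x_j)\text{ for all }j\ge0\}.\]
Let $\xi^s$ be a measurable partition subordinate to $W^s$, so that almost every atom $\xi^s(x)$ is a relatively compact neighbourhood of $x$ in $W^s(x)$ \cite{LS}. Let $\nu_x^s$ be the conditional measures. The following facts hold almost everywhere, as do their analogues for $W^u$ and $T^{-1}$.
\begin{itemize}
\item[(S1)] (Stable manifold theorem; see \cite{BP} or \cite[\S2.2]{LY1}.) If $\exp_xv=y\in W^s_{\rm loc}(x)$ with $v\in U_x$, then $\|v^u+v^c\|_x\le\frac12\|v^s\|_x$ and $d^s(x_j,y_j)\le2e^{-\chi j}\|v\|_x$ for $j\ge0$. Each compact subset of $W^s(x)$ is mapped by $T^k$ into $W^s_{\rm loc}(x_k)$ for all large $k$.
\item[(S2)] \cite[Proposition 7.3.1]{LY2} $\log\nu^s_x(B^s(x,r))/\log r\to\delta^s$ as $r\to0$.
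\item[(S3)] \cite[Proposition 7.2.1 and Corollary 7.2.2]{LY2} Let $V(x,k,\delta)$ be the set of $y\in W^s(x)$ with $d^s(x_{-j},y_{-j})<\delta$ for $0\le j<k$. Then
\[\lim_{\delta\to0}\liminf_{k\to\infty}-\frac1k\log\nu_x^s(V(x,k,\delta))=h.\]
\end{itemize}

Replace $\xi^s$ by $T^k\xi^s$ and $\xi^u$ by $T^{-k}\xi^u$, with $k$ large. By (S1) and Lusin's theorem, there is then a set $\Lambda$ with $\nu(\Lambda)>1-\eta$ on which:
\begin{itemize}
\item $q\ge q_0>0$;
\item the splitting and the norms $\|\cdot\|_x$ are uniformly continuous;
\item $\xi^s(x)\subset W^s_{\rm loc}(x)$ and $\xi^u(x)\subset W^u_{\rm loc}(x)$.
\end{itemize}
Let $\cP$ be the partition of Lemma~\ref{partition} for $\Lambda$. By (S3), there are $\delta>0$, $k_0$ and a set $\Gamma\subset\Lambda$ of positive measure such that
\begin{equation}\label{bowen}
\nu^s_x(V(x,k,\delta))\le e^{-(h-\eps)k}\qquad\text{for }x\in\Gamma,\ k\ge k_0.
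\end{equation}

Write $n'=\lceil(1+\eps)n\rceil$, $r_n=e^{-\chi n}$ and $\theta_n=e^{-3\eps n}$. We have $h_\nu(T,\cP)\le h$. By the theorems of Shannon--McMillan--Breiman and Birkhoff, there are $n_0$ and $G\subset\Lambda$, with $\nu(G)>1-2\eta$, such that for $y\in G$ and $n\ge n_0$:
\begin{itemize}
\item[(G1)] the atoms $\cP_0^{n'}(y)$ and $\cP_{-n'}^0(y)$ have measure at least $e^{-(h+\eps)n'}$;
\item[(G2)] $y$ visits $\Gamma$ at some time in $[-n',-n]$ and at some time in $[n,n']$.
\end{itemize}

\subsection{Counting cylinders}
Consider the tube
\[\mathcal T_n(x)=\bigcup_{|s|\le\theta_n}B(\Psi_sx,(L+2)r_n).\]
Let $N_n^+(x)$ be the number of atoms of $\cP_0^{n'}$ that meet $G\cap\mathcal T_n(x)$. Define $N_n^-(x)$ in the same way with $\cP_{-n'}^0$.

\begin{lemma}\label{transverse}
There is $C_0$ such that the following holds for large $n$. Let $x,x'\in\Lambda$ lie in one atom of $\xi^u$. If an atom $W$ of $\cP_0^{n'}$ meets both $G\cap\mathcal T_n(x)$ and $G\cap\mathcal T_n(x')$, then $d^u(x,x')<C_0r_n$. The same holds with $\xi^s$, $\cP_{-n'}^0$ and $d^s$.
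\end{lemma}
\begin{proof}
There are $y,y'\in W\cap G$ and $|s|,|s'|\le\theta_n$ such that $z=\Psi_{-s}y$ is within $Cr_n$ of $x$ and $z'=\Psi_{-s'}y'$ is within $Cr_n$ of $x'$. For $0\le j\le n$, Lemma~\ref{partition} shows that $z_j$ and $z'_j$ are within $L\theta_n+\rho(y_j)$ of $y_j$. For large $n$ this is at most $q(y_j)^2$, because $q(y_j)\ge q_0e^{-\eps n}$. So both points lie in $\exp_{y_j}U_{y_j}$.

Put $w_j=\exp_{y_j}^{-1}z'_j-\exp_{y_j}^{-1}z_j$, and write $w^{cs}=w^c+w^s$. By (C2) and (C3), if $\|w_j^u\|\ge\|w_j^{cs}\|$, then
\[\|w_{j+1}^u\|\ge e^\chi\|w_j^u\|\ge\|w_{j+1}^{cs}\|.\]
Since $\|w_n\|\le2$, we get $\|w_0^u\|\le\max\{\|w_0^{cs}\|,2r_n\}$. Hence $w=\exp_y^{-1}x'-\exp_y^{-1}x$ satisfies
\begin{equation}\label{cone}
\|w^u\|_y\le\|w^{cs}\|_y+Cr_n.
\end{equation}

On the other hand, $x'\in W^u_{\rm loc}(x)$. By (S1), the vector $v=\exp_x^{-1}x'$ satisfies $\|v^u\|_x=\|v\|_x$ and $\|v^{cs}\|_x\le\frac12\|v\|_x$. As $n\to\infty$, the distance $d(x,y)$ tends to $0$ uniformly. So the derivative of $\exp_y^{-1}\circ\exp_x$ on $U_x$ becomes uniformly close to parallel transport. By uniform continuity on $\Lambda$, for large $n$,
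\[\|w^u\|_y\ge\tfrac9{10}\|v\|_x\qquad\text{and}\qquad\|w^{cs}\|_y\le\tfrac6{10}\|v\|_x.\]
With \eqref{cone}, this gives $\|v\|_x\le Cr_n$, and (S1) gives $d^u(x,x')\le2\|v\|_x$.

For the second statement, reverse time. Lemma~\ref{partition} applies on $[-n,0]$ because of (G2).
\end{proof}

\begin{lemma}\label{count}
For almost every $x\in\Lambda$ and all large $n$,
\begin{equation}\label{eqcount}
N_n^+(x)N_n^-(x)\le e^{2(h+\eps)n'+4\eps n}\,r_n^D.
\end{equation}
\end{lemma}
\begin{proof}
Fix an atom $\xi$ of $\xi^u$, with conditional measure $\nu_\xi$, and an atom $W$ of $\cP_0^{n'}$. Let $E$ be the set of $x\in\xi\cap\Lambda$ such that $W$ meets $G\cap\mathcal T_n(x)$. By Lemma~\ref{transverse}, $E\subset B^u(x,C_0r_n)$ for every $x\in E$. Therefore
\[\int_E\frac{d\nu_\xi(x)}{\nu_\xi(B^u(x,C_0r_n))}\le1.\]
By (G1), at most $e^{(h+\eps)n'}$ atoms $W$ meet $G$. Summing over them and integrating over $\xi$ gives
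\[\int_\Lambda\frac{N_n^+(x)}{\nu_x^u(B^u(x,C_0r_n))}\,d\nu(x)\le e^{(h+\eps)n'}.\]
Markov's inequality, the Borel--Cantelli lemma and (S2) now give, for almost every $x\in\Lambda$ and large $n$,
\[N_n^+(x)\le e^{(h+\eps)n'+\eps n}\nu_x^u(B^u(x,C_0r_n))\le e^{(h+\eps)n'+2\eps n}r_n^{\delta^u}.\]
The same bound holds for $N_n^-$ with $\delta^s$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thzero}]
Let $K_n=r_n^{-D}e^{-(2h+13)\eps n}$. Let $B_n$ be the set of $x\in G$ that satisfy \eqref{eqcount} and for which $d(\Psi_tx,x)<r_n$ for some $t\in[4n,K_n]$. We show that $\sum_n\nu(B_n)<\infty$.

Let $n$ be large. Fix an integer $b\in[n,n']$ and an interval $I\subset[4n,K_n]$ of length at most $\theta_n$. Fix also an atom $\zeta$ of $T^{-b}\xi^s$, with conditional measure $\nu_\zeta$. Put
\[E=\{x\in\zeta\cap B_n:\ x_b\in\Gamma,\ d(\Psi_tx,x)<r_n\text{ for some }t\in I\}.\]

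We first show that $E$ lies in a single tube. Let $x,x'\in E$, with return times $t,t'\in I$. Since $x'_b\in\xi^s(x_b)\subset W^s_{\rm loc}(x_b)$ and $b\le2n$, (S1) gives $d(\Psi_{t'}x',\Psi_{t'}x)\le2Le^{-2\chi n}\le r_n$. Hence
\begin{align*}
d(x',\Psi_{t'-t}x)&\le d(x',\Psi_{t'}x')+d(\Psi_{t'}x',\Psi_{t'}x)+L\,d(\Psi_tx,x)\\
&<(L+2)r_n.
\end{align*}
So $E\subset G\cap\mathcal T_n(x)$, and $E$ meets at most $N_n^+(x)N_n^-(x)$ atoms of $\cP_{-n'}^{n'}$.

Next we bound the $\nu_\zeta$-measure of such an atom $W$. Take $y\in W\cap E$ and $y'\in W\cap\zeta$. By (G2), $y_a\in\Lambda$ for some $a\in[-n',-n]$. The inequality $d(y_j,y'_j)\le\rho(y_j)$ holds for $a\le j\le n'$ by Lemma~\ref{partition}. It holds for $j\ge b$ because $y'_b\in W^s_{\rm loc}(y_b)$. Thus $y'_a\in W^s_{\rm loc}(y_a)$. Fix $j_0$ with $2e^{-\chi j_0}<\delta$. By (S1), $d^s(y_j,y'_j)<\delta$ for all $j\ge-n+j_0$. Therefore $T^b(W\cap\zeta)\subset V(y_b,2n-j_0,\delta)$. Since $T^b_*\nu_\zeta=\nu^s_{y_b}$, \eqref{bowen} gives
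\[\nu_\zeta(W)\le Ce^{-2(h-\eps)n}.\]

Combining this with \eqref{eqcount}, we obtain $\nu_\zeta(E)\le Ce^{(2h+9)\eps n}r_n^D$. Integrate over $\zeta$, then sum over $b$ and over at most $K_n/\theta_n$ intervals $I$ covering $[4n,K_n]$. By (G2) the sets $E$ cover $B_n$, so
\[\nu(B_n)\le CnK_ne^{(2h+12)\eps n}r_n^D=Cne^{-\eps n}.\]

By the Borel--Cantelli lemma and Lemma~\ref{count}, for almost every $x\in G$ and large $n$ we have $d(\Psi_tx,x)\ge r_n$ for all $t\in[4n,K_n]$. Put $D'=D-(2h+14)\eps/\chi$, which is positive when $\eps$ is small. For $r_{n+1}<r\le r_n$ and large $n$, the interval $[4n,K_n]$ contains $[|\log r|^2,r^{-D'}]$. Lemma~\ref{short} then gives $\tau^{\mathrm{id}}_{r,p}(x)\ge r^{-D'}$ for some $p$ and all small $r$. In particular $x$ is not periodic, and \eqref{idtimes} yields $\underline R(x)\ge D'$. Let $\eta\to0$ and then $\eps\to0$.
\end{proof}

\end{document}
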